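\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry,amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{assumption*}{Assumption}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\ve}{\varepsilon}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\en}[1]{\|#1\|_{\mathrm{e}}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Joint density of a jump SDE and its supremum]{Joint density of the solution of a jump SDE and its supremum: smoothness and sharp bounds}
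\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the solution of a non-degenerate multidimensional SDE with stable-type jumps and the running suprema of its coordinates have an infinitely differentiable joint density in the interior of their range. There is one exceptional regime, that of pure-jump equations of index $\alpha<1$ with a drift. There the density is smooth at levels which the drift crosses transversally, and we show that it can be singular at a zero of the drift. For scalar equations driven by a stable process with two-sided jumps we obtain, outside this regime, matching upper and lower bounds on the whole support. For $\alpha=1$ the exponents in these bounds vary with the level. The proof of smoothness replaces the barrier by a steep killing rate and differentiates in directions that leave this rate unchanged.
\end{abstract}

\maketitle

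\section{Introduction}

Let $(X_t)_{t\ge0}$ be the solution in $\R^d$ of
\begin{equation}\label{eq:SDE}
dX_t=b(X_t)\,dt+\sigma_0(X_t)\,dB_t+\sigma(X_{t-})\,dZ_t,
\end{equation}
where $B$ is a Brownian motion and $Z$ is an independent L\'evy process with jumps of $\alpha$-stable type, $\alpha\in(0,2)$. The Brownian term may be absent. For $T>0$, let $\ov X_T$ be the vector of the suprema over $[0,T]$ of the coordinates of $X$. The main result, Theorem~\ref{thm:smooth}, shows that for smooth non-degenerate coefficients $(X_T,\ov X_T)$ has an infinitely differentiable density in the interior of its range. A restriction is needed only when $\sigma_0=0$, $\alpha<1$ and a drift is present, and Proposition~\ref{prop:counter} shows that it cannot be dropped. For scalar equations with stable noise, Theorem~\ref{thm:bounds} identifies the density up to multiplicative constants.

The law of $(X_T,\ov X_T)$ governs ruin probabilities and the prices of barrier and lookback contracts. Its derivatives in the level are the sensitivities of these quantities to the barrier.

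Our starting point is the work of Gonz\'alez C\'azares, Kohatsu-Higa and Mijatovi\'c~\cite{GKM}. For a scalar stable process they proved that the joint density is smooth, and they bounded it and its derivatives from above with an arbitrarily small loss in the exponents. Their argument uses the concave majorant of a L\'evy process. Other results on the supremum of a L\'evy process~\cite{Cha,CM,DS,PS} use the Wiener--Hopf factorisation or excursion theory. All these tools rely on independent increments, which the solution of~\eqref{eq:SDE} does not have.

For SDEs with jumps, the problem has been approached through Malliavin calculus. This calculus gives a smooth density for $X_T$, see e.g.~\cite{Pic}. The supremum, however, is only a Lipschitz functional of the path, and the difficulty of obtaining more than the existence of a density in this way is pointed out in~\cite[\S1]{GKM}. Existence was proved by Bouleau and Denis~\cite{BD}, Song and Xie~\cite{SX} and Nakagawa and Suzuki~\cite{NS24,NS26}, under weaker regularity assumptions than ours. The recent paper~\cite{NS26} leaves the continuity and smoothness of the density aside. For continuous multidimensional diffusions, regularity results were obtained for commuting vector fields~\cite{HK} and for the identity diffusion matrix~\cite{CP}; Theorem~\ref{thm:smooth} needs neither condition. We know of no earlier smoothness theorem or two-sided bound for the density of the supremum of a jump SDE with general coefficients.

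Our approach does not differentiate the supremum. We approximate the indicator of $\{\ov X_T\le y\}$ by an exponential functional $\exp(-n\int_0^TV_y(X_s)ds)$. The derivatives of the rate $nV_y$ in $y$ blow up with $n$, but moving the level and the space variable together leaves $V_y$ unchanged. Derivatives in this direction fall only on the generator, whose order they do not increase. An energy estimate then controls any number of them uniformly in $n$, and no boundary regularity is needed. When $\alpha<1$ the energy does not control the drift. We then move along the drift itself and use the equation to eliminate it.

Moving a boundary by a vector field is the method of interior variations of Garabedian and Schiffer~\cite{GS}. For the fractional Laplacian, first-order shape derivatives are computed in~\cite{DFW,DjS}. The plan of differentiating an approximation with operators adapted to it, uniformly in the approximation parameter, follows~\cite{GKM}, although the approximation and the operators are different. The proof of Theorem~\ref{thm:bounds} passes through an estimate of the killed transition density. For this step we follow the factorisation scheme of~\cite{BGR,CKS10}; see~\cite{CKS12,CKSV,CS} for non-symmetric processes.

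\subsection{Organisation}
Section~\ref{sec:main} states the results and gives the counterexample. Section~\ref{sec:tools} introduces the approximation, the derivative operators and the key estimate, Proposition~\ref{prop:key}. Theorem~\ref{thm:smooth} is deduced from this estimate in Section~\ref{sec:proof1}, and the estimate is proved in Section~\ref{sec:tech}. Section~\ref{sec:proof2} proves Theorem~\ref{thm:bounds}, and Section~\ref{sec:final} comments on the scope of the results. Two auxiliary lemmas are proved in the appendices.

\section{Main results and applications}\label{sec:main}

We write $C_b^\infty$ for the smooth functions that are bounded together with all their derivatives, and $\p_x$ for the law of $X$ started at $x$. Inequalities between vectors are coordinatewise. The letters $c,C$ denote positive constants, and $f\asymp g$ means $cg\le f\le Cg$.

\begin{assumption*}[A]
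The coefficients $b,\sigma_0,\sigma$ are in $C_b^\infty$, and the $d\times d$ matrix $\sigma$ has a bounded inverse. The process $Z$ has no Gaussian part. Its L\'evy measure has a density $\nu\in C^\infty(\R^d\setminus\{0\})$ satisfying
\[
|\partial^\gamma\nu(z)|\le C_\gamma|z|^{-d-\alpha-|\gamma|}\qquad\text{for all multi-indices }\gamma .
\]
If $\alpha=1$, then $\sup_{0<r<1}|\int_{r<|z|<1}z\nu(z)dz|<\infty$. If $\alpha<1$, then $Z$ is the sum of its jumps. Finally, one of the following conditions holds:
\begin{itemize}
\item[(D)] $\sigma_0\sigma_0^\top$ is uniformly positive definite;
\item[(J)] $\sigma_0=0$ and $\int_{|z|\le r}(e\cdot z)^2\nu(z)dz\ge cr^{2-\alpha}$ for all $r\in(0,1]$ and unit vectors $e$.
\end{itemize}
\end{assumption*}

Condition~(J) covers strictly stable processes with a smooth spectral density, including one-sided ones, and their exponentially tempered versions. Under~(D) we allow $\nu=0$. We call the equation \emph{supercritical} if (J) holds, $\alpha<1$ and $b\not\equiv0$.

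We treat the suprema of several observables at once. For a continuous map $h=(h_1,\dots,h_m):\R^d\to\R^m$, put
\[
M_t:=\Big(\sup_{s\le t}h_1(X_s),\dots,\sup_{s\le t}h_m(X_s)\Big).
\]
A level $y\in\R^m$ is \emph{regular} if there are $\ve>0$ and vector fields $W_1,\dots,W_m$ with $C_b^\infty$ coefficients such that, for every $i$, the function $h_i$ is $C_b^\infty$ on the set $\{|h_i-y_i|<\ve\}$ and
\begin{equation}\label{eq:regular}
W_jh_i=\1_{\{i=j\}}\quad\text{on }\{|h_i-y_i|<\ve\},\qquad j=1,\dots,m.
\end{equation}
In the supercritical case we also require that $W_j=g_j\,b\cdot\nabla$ for some $g_j\in C_b^\infty$. The regular levels form an open set $\mathcal R$.

\begin{thm}\label{thm:smooth}
Let Assumption~(A) hold. The function $F(t,x,y):=\p_x(M_t\le y)$ is infinitely differentiable on $\{t>0,\ y\in\mathcal R,\ h(x)<y\}$. Moreover, there is an infinitely differentiable function $p^y_t(x,z)$ of $(t,x,z,y)$ on $\{t>0,\ y\in\mathcal R,\ h(x)<y,\ h(z)<y\}$ such that
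\[
\p_x(X_t\in dz,\ M_t\le y)=p_t^y(x,z)\,dz\qquad\text{on }\{z:h(z)<y\}.
\]
In particular, on these sets the laws of $M_t$ and $(X_t,M_t)$ have the smooth densities $\partial_{y_1}\cdots\partial_{y_m}F$ and $\partial_{y_1}\cdots\partial_{y_m}p^y_t(x,z)$.
\end{thm}

Let $\underline X_T$ be the vector of the coordinatewise infima.

\begin{cor}\label{cor:main}
Let Assumption~(A) hold, $X_0=x$ and $T>0$.
\begin{itemize}
\item[(a)] If the equation is not supercritical, then $\ov X_T$, $(X_T,\ov X_T)$ and $(X_T,\underline X_T,\ov X_T)$ have smooth densities on $\{y>x\}$, $\{(z,y):y>x,\ y>z\}$ and $\{(z,y',y):y'<x<y,\ y'<z<y\}$, respectively. Also, $\sup_{t\le T}|X_t|$ has a smooth density on $(|x|,\infty)$.
\item[(b)] In the supercritical case, $(X_T,\ov X{}^1_T)$ has a smooth density near every $(z,y)$ such that $y>\max\{x^1,z^1\}$ and $\inf\{|b^1(\xi)|:\xi^1=y\}>0$.
\item[(c)] If $m=1$ and $y>h(x)$ is regular, then $\inf\{t:h(X_t)>y\}$ has a smooth density on $(0,\infty)$.
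\end{itemize}
\end{cor}

\begin{proof}
Let $\zeta$ denote a cut-off function that equals one near the relevant level. In (a), use $W_j=\partial_j$ for the suprema, the fields $\pm\zeta(\xi^j)\partial_j$ when infima are included, and $\zeta(|\xi|)|\xi|^{-1}\xi\cdot\nabla$ for the norm. In (b), take $g_1=\zeta(\xi^1)/b^1$. In (c), the tail of the passage time is $F(\cdot,x,y)$.
\end{proof}

The second result describes the density near the boundary of its support and at infinity. Let $d=1$, $\sigma_0=0$ and $\sigma>0$, and let $Z$ be strictly $\alpha$-stable. Define
\[
\rho(y):=\begin{cases}\p(Z_1>0),&\alpha\ne1,\\ \p(\sigma(y)Z_1+b(y)>0),&\alpha=1,\end{cases}
\qquad
H_{T,\rho}(u):=\min\big\{T^{-\rho}u^{\alpha\rho-1},\ Tu^{-\alpha-1}\big\}.
\]

\begin{thm}\label{thm:bounds}
In this setting, let Assumption~(A) hold, let $Z$ have jumps of both signs, and let $b\equiv0$ if $\alpha<1$. Then the law of $(X_T,\ov X_T)$ under $\p_x$ is absolutely continuous. For every $T_0>0$, its density $f_T(x;z,y)$ satisfies
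\begin{equation}\label{eq:two-sided}
f_T(x;z,y)\asymp\min\Big\{1,\frac{2y-x-z}{T^{1/\alpha}}\Big\}\,H_{T,\rho(y)}(y-x)\,H_{T,1-\rho(y)}(y-z),
\end{equation}
uniformly in $T\in(0,T_0]$, $x,z\in\R$ and $y>\max\{x,z\}$.
\end{thm}

Integrating over $z$ shows that the density of $\ov X_T$ is comparable to $H_{T,\rho(y)}(y-x)$. The product of the last two factors in~\eqref{eq:two-sided} is the density bound of~\cite[Thm~1]{GKM} at the endpoint $\alpha'=\alpha$, which is not reached there. The first factor is an additional gain at the corner of the support. For the stable process itself, such an estimate can also be derived from fluctuation theory~\cite{Cha,DS}; the point here is that it survives for variable coefficients. When $Z$ is a standard Cauchy process, we have $\rho(y)=\frac12+\frac1\pi\arctan(b(y)/\sigma(y))$. The power with which the density blows up along the diagonal $z=y$ then changes from point to point. An exponent of the same form appears in the obstacle problem with critical drift~\cite{FR}.

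Finally, the restriction in the supercritical case is needed for every $\alpha<1$, already for an Ornstein--Uhlenbeck process.

\begin{prop}\label{prop:counter}
Let $Z$ be a stable subordinator of index $\alpha\in(0,1)$, let $\sigma_0=0$, $\sigma=1$, $X_0=-1$, and let $b\in C_b^\infty$ satisfy $b(x)=-x$ on $[-2,2]$. For every $T>0$, the function $y\mapsto\p(\ov X_T\le y)$ is smooth on $(-1,1)\setminus\{0\}$, but it is not of class $C^\gamma$ near $0$ for any $\gamma>1/(1-\alpha)$.
\end{prop}

\begin{proof}
Smoothness away from $0$ follows from Theorem~\ref{thm:smooth}. The path stays in $[-1,1]$ until it exceeds $1$. So, for $|y|<1$, we may assume that $X_t=-e^{-t}+\int_0^te^{s-t}dZ_s$. Then $X_t+e^{-t}$ has the law of $((1-e^{-\alpha t})/\alpha)^{1/\alpha}Z_1$. Hence $X_t$ has a smooth density, which is bounded below near $0$ for $t$ close to $T$. It therefore suffices to study
\[
\Delta(y):=\p(X_T\le y)-\p(\ov X_T\le y)=\p(X_T\le y<\ov X_T).
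\]
Since $X_T\ge e^{t-T}X_t$ for $t\le T$, we have $\Delta(y)=0$ for $y\le0$. For small $y>0$, put $s=y^{\alpha/(1-\alpha)}$ and $\ell=s^{1/\alpha}=ys$. The event
\[
\{y<X_{T-s}<y+\ell/4\}\cap\{Z_T-Z_{T-s}\le\ell/4\}
\]
has probability at least $c\ell\,\p(Z_1\le1/4)$. On this event $X_T\le(1-s/2)y+\ell/2=y<\ov X_T$. Thus $\Delta(y)\ge cy^{1/(1-\alpha)}$. A $C^\gamma$ function that vanishes for $y\le0$ is $O(y^\gamma)$, and the claim follows.
\end{proof}

\section{Tools: approximation and derivative operators}\label{sec:tools}

Assumption~(A) is in force from now on. Let $L$ be the generator of $X$. Put $\mu:=2$ under~(D) and $\mu:=\alpha$ under~(J).

\subsection{The generator}
Let $\langle x\rangle=(1+|x|^2)^{1/2}$. We use two weights, $w=1$ and $w=\langle x\rangle^{-(d+\alpha)/2}$, and statements refer to both unless we say otherwise. With $H^s$ the usual complex Sobolev space, set
\[
(u,v)_s:=(wu,wv)_{H^s},\qquad\|u\|_s:=\|wu\|_{H^s}.
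\]
The second weight is used because it gives $\|1\|_0<\infty$. All operators act on the unweighted space $H^\infty:=\bigcap_sH^s$, and a star denotes the formal adjoint in $L^2(dx)$.

Let $S^k$ be the class of symbols satisfying $|\partial_x^\gamma\partial_\xi^{\gamma'}q(x,\xi)|\le C_{\gamma,\gamma'}\langle\xi\rangle^{k-|\gamma'|}$. Let $\Psi^k$ consist of the operators $q(x,D)+S$, where $q\in S^k$ and $S$ has a smooth kernel which, together with each of its derivatives, is $O(\langle x-z\rangle^{-d-\alpha})$. The following lemma is proved in Appendix~\ref{app:gen}.

\begin{lem}\label{lem:calculus}
Let $\T\in\Psi^k$, $\cL\in\{L,L^*\}$ and $u\in H^\infty$.
\begin{itemize}
\item[(a)] We have $\|\T u\|_{s-k}\le C\|u\|_s$ for all $s\in\R$. If $g\in C_b^\infty$ and $W$ is a $C_b^\infty$ vector field, then $\T^*,g\T,[W,\T]\in\Psi^k$ and $[g,\T]\in\Psi^{k-1}$.
\item[(b)] We have $L=L_1-Q$ with $Q\in\Psi^\mu$, where $L_1=b\cdot\nabla$ in the supercritical case and $L_1=0$ otherwise. For $s\ge0$,
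\begin{equation}\label{eq:Garding}
-\Re(\cL u,u)_s\ge c\|u\|_{s+\mu/2}^2-C\|u\|_s^2 .
\end{equation}
\item[(c)] If $\chi,\chi'\in C_c^\infty$, $\chi'=1$ near the support of $\chi$ and $s\ge0$, then
\[
\|\chi\T u\|_s\le C(\|\chi'u\|_{s+k}+\|u\|_0),\qquad
\|\chi u\|_{s+\mu/2}\le C(\|\chi\cL u\|_s+\|\chi'u\|_s+\|u\|_0).
\]
\end{itemize}
\end{lem}

\subsection{Approximation of the barrier}
Fix a regular level $y^0$, with $\ve$ and $W_j$ as in~\eqref{eq:regular}. Fix a bounded open set $G$ whose closure lies in $\{h<y^0\}$. Let $\Y$ be an open cube centred at $y^0$, of side at most $\ve/2$, and so small that $h<y$ on $G$ for all $y\in\Y$.

Choose a smooth function $\vartheta$ that vanishes on $(-\infty,0]$, is positive on $(0,\infty)$, equals $e^{-1/s}$ for small $s>0$, and equals $1$ on $[\ve/2,\infty)$. Note that $|\vartheta'(s)|\le Cs^{-2}\vartheta(s)$. For $n\in\N$ and $y\in\Y$ define
\[
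V_y:=\sum_{j=1}^m\vartheta(h_j-y_j),\qquad
P_tf(x):=\E_x\Big[f(X_t)\exp\Big(-n\int_0^tV_y(X_s)ds\Big)\Big].
\]
The dependence of $P_t$ on $(n,y)$ is suppressed. The function $V_y$ is in $C_b^\infty$ and its zero set is $\{h\le y\}$, which contains $G$. The paths are right-continuous and a.s.\ do not jump at time $t$. Hence, for bounded measurable $f$ and every $(t,x,y)$,
\begin{equation}\label{eq:limit}
P_tf(x)\to\E_x[f(X_t);\,M_t\le y]\qquad\text{as }n\to\infty.
\end{equation}

Fix $\omega\ge1$ such that~\eqref{eq:Garding} holds for $s=0$ and both weights with $C=\omega-1$. For $\Re\lambda\ge\omega$ define
\[
A:=\lambda-L+nV_y,\qquad\en u^2:=\|u\|_{\mu/2}^2+n\|V_y^{1/2}u\|_0^2 .
\]
Because $V_y\ge0$, we have the energy estimate
\begin{equation}\label{eq:energy}
\Re(Au,u)_0\ge c\en u^2,\qquad u\in H^\infty,
\end{equation}
with $c$ independent of $n$, $y$ and $\lambda$. The next lemma concerns a fixed $n$ and justifies the computations below. It is proved in Appendix~\ref{app:approx}.

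\begin{lem}\label{lem:approx}
The operators $P_t$, $P_t^*$ and $R:=A^{-1}$ are continuous on $H^\infty$ and depend smoothly on $y$. The first two also depend smoothly on $t\ge0$, and
\begin{equation}\label{eq:Kolm}
\partial_tP_t=(L-nV_y)P_t=P_t(L-nV_y).
\end{equation}
On $L^2(dx)$ we have $R=\int_0^\infty e^{-\lambda t}P_t\,dt$ and $\|\partial_y^\gamma P_t\|\le C_{n,\gamma}(1+t)^{|\gamma|}e^{(\omega-1)t}$.
\end{lem}

\subsection{Derivative operators}
For a family $\T$ of operators on $H^\infty$ that depends smoothly on $y$, define
\[
\D_j\T:=\partial_{y_j}\T+[W_j,\T],\qquad j=1,\dots,m.
\]
For a word $\bj=(j_1,\dots,j_k)$ of length $|\bj|=k$, put $\D^\bj:=\D_{j_1}\cdots\D_{j_k}$. Each $\D_j$ obeys the Leibniz rule. Therefore $\D^\bj(\T\T')=\sum(\D^{\bj'}\T)(\D^{\bj''}\T')$, where the sum runs over the splittings of $\bj$ into two complementary subwords. The reason for this definition is that, by~\eqref{eq:regular},
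\begin{equation}\label{eq:DV}
\D_jV_y=\sum_{i=1}^m\vartheta'(h_i-y_i)\big(W_jh_i-\1_{\{i=j\}}\big)=0 .
\end{equation}

\begin{prop}\label{prop:key}
Let $\T_{k,\bj}:=\partial_t^k\D^\bj P_t$. For every $k\ge0$, word $\bj$, $s\ge0$, $\chi\in C_c^\infty(G)$ and compact $I\subset(0,\infty)$, there is a constant $C$ such that
\[
\|\chi\T_{k,\bj}f\|_s\le C\|f\|_0\qquad\text{for all }f\in H^\infty,\ n\in\N,\ y\in\Y,\ t\in I.
\]
For $w=1$, the same bound holds for $\T_{k,\bj}^*$.
\end{prop}

\section{Proof of Theorem~\ref{thm:smooth}}\label{sec:proof1}

All bounds in this section are uniform in $n$ and $y\in\Y$, and locally uniform in $t>0$.

First take $w=1$. Call a family $\T$ \emph{smoothing} if $\chi\T\chi$ is bounded from $H^{-s}$ to $H^s$ for all $s\ge0$ and $\chi\in C_c^\infty(G)$. By the semigroup property and the Leibniz rule, $\chi\T_{k,\bj}(t)\chi$ is a linear combination of products
\[
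\big(\chi\T_{k',\bj'}(t/2)\big)\big(\T_{k'',\bj''}(t/2)\chi\big).
\]
By Proposition~\ref{prop:key}, the left factor maps $L^2$ to $H^s$ and, by duality, the right factor maps $H^{-s}$ to $L^2$. So $\T_{k,\bj}$ is smoothing.

If $\T$ is smoothing, then so is $[W_j,\T]$. Moreover, $\partial_{y_j}=\D_j-[W_j,\cdot\,]$, and $\partial_{y_j}$ commutes with each $[W_i,\cdot\,]$. By induction, $\partial_t^k\partial_y^\gamma P_t$ is a linear combination of iterated commutators of the $W_i$ with operators $\T_{k,\bj}$, and is therefore smoothing. Derivatives of Dirac masses belong to $H^{-s}$ for large $s$. It follows that $P_t$ has a kernel on $G\times G$ which is smooth in $(t,x,z,y)$, and that each derivative of this kernel is locally bounded uniformly in $n$.

By the Arzel\`a--Ascoli theorem, a subsequence of these kernels converges locally uniformly, with all derivatives, to a smooth function $p^y_t(x,z)$. By~\eqref{eq:limit},
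\begin{equation}\label{eq:kernel}
\E_x[f(X_t);\,M_t\le y]=\int p_t^y(x,z)f(z)dz,\qquad x\in G,\ y\in\Y,\ f\in C_c^\infty(G).
\end{equation}
This identity determines $p_t^y$, so the functions obtained from different $y^0$ and $G$ agree on overlaps.

To treat $F$, take the second weight. Let $f_i=\varphi(\cdot/i)$, where $\varphi\in C_c^\infty$ equals one near $0$. We have
\[
(\partial_{y_j}+W_j)(\T f)=(\D_j\T)f+\T W_jf.
\]
Thus, if we apply $\partial_t^k$ and any product of the fields $\partial_{y_j}+W_j$ to $P_tf_i$, we obtain a finite sum of terms $\T_{k,\bj}W_{j_1}\cdots W_{j_l}f_i$. Since $\|W_{j_1}\cdots W_{j_l}f_i\|_0\le C\|1\|_0$, Proposition~\ref{prop:key} bounds these terms in $H^s_{\mathrm{loc}}(G)$ for every $s$, uniformly in $i$. Writing $\partial_{y_j}=(\partial_{y_j}+W_j)-W_j$ as before, we see that every derivative of $P_tf_i(x)$ in $(t,x,y)$ is locally bounded on $(0,\infty)\times G\times\Y$, uniformly in $i$ and $n$. Letting $i\to\infty$ and then $n\to\infty$ proves that $F$ is smooth.

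The formulas for the densities follow by differentiating $F$ and~\eqref{eq:kernel} once in each $y_j$. \qed

\section{Technical results: proof of Proposition~\ref{prop:key}}\label{sec:tech}

In this section $\Re\lambda=\omega$, and constants do not depend on $n$, $y$ or $\lambda$. We show that the derivatives of $R$ grow at most polynomially in $\lambda$, while $R$ itself decays like a power of $|\lambda|$. A high power of $R$ then absorbs the growth.

\subsection{Part I: resolvent estimates}

\begin{lem}\label{lem:growth}
For every word $\bj$ we have $\|(\D^\bj R)f\|_0\le C|\lambda|^{|\bj|}\|f\|_0$.
\end{lem}

\begin{proof}
Let $\mathcal B$ be the class of operators
\[
\sB=\T+g\lambda+g'nV_y,\qquad\T\in\Psi^\mu,\quad g,g'\in C_b^\infty,
\]
with $\T,g,g'$ independent of $(n,y,\lambda)$. By Lemma~\ref{lem:calculus}(a) and~\eqref{eq:DV}, this class is stable under each $\D_j$ and under left multiplication by $C_b^\infty$ functions. Also, $|(\sB u,v)_0|\le C|\lambda|\en u\en v$. Hence~\eqref{eq:energy} gives
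\begin{equation}\label{eq:RB}
\en{Rf}\le C\|f\|_0,\qquad\en{R\sB u}\le C|\lambda|\en u .
\end{equation}

By~\eqref{eq:DV} we have $\D_jA=[W_j,Q]-[W_j,L_1]$. We claim that
\begin{equation}\label{eq:DA}
\D_jA=\sB_j-c_jA\qquad\text{for some }\sB_j\in\mathcal B,\ c_j\in C_b^\infty.
\end{equation}
If the equation is not supercritical, take $\sB_j=[W_j,Q]$ and $c_j=0$. Otherwise $W_j=g_jL_1$, so that $[W_j,L_1]=-c_jL_1$ with $c_j=b\cdot\nabla g_j$. Substituting $L_1=\lambda+Q+nV_y-A$ gives~\eqref{eq:DA} with $\sB_j=[W_j,Q]+c_j(\lambda+Q+nV_y)$.

Differentiating $AR=\mathrm{Id}$ now yields $\D_jR=-R\sB_jR+Rc_j$. By induction, $\D^\bj R$ is a finite sum of products
\[
R\,\sB^{(1)}R\cdots\sB^{(k)}R\,g,\qquad 0\le k\le|\bj|,\quad\sB^{(i)}\in\mathcal B,\quad g\in C_b^\infty .
\]
The lemma follows from~\eqref{eq:RB}.
\end{proof}

\begin{lem}\label{lem:decay}
There is $\kappa>0$ such that $\|Rf\|_0\le C|\lambda|^{-\kappa}\|f\|_0$.
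\end{lem}

\begin{proof}
Let $u=Rf$, so that $\en u\le C\|f\|_0$. If the equation is not supercritical, then $L\in\Psi^\mu$ and
\[
|\lambda|\|u\|_0^2\le|(f,u)_0|+|(Lu,u)_0|+n\|V_y^{1/2}u\|_0^2\le C\|f\|_0^2 .
\]
So we may take $\kappa=1/2$.

In the supercritical case we treat a thin layer around the barrier separately. Let $\varphi:\R\to[0,1]$ be smooth, equal to one on $[-1,1]$ and supported in $[-2,2]$. For $\eta\in(0,\ve/4]$ put
\[
\varphi_j:=\varphi\big((h_j-y_j)/\eta\big),\qquad\zeta:=\prod_{j=1}^m(1-\varphi_j).
\]
If $\Phi$ is a primitive of $\varphi$, then~\eqref{eq:regular} gives $\varphi_j=\eta\,W_j[\Phi((h_j-y_j)/\eta)]$. Since $\Phi$ is bounded, integration by parts shows that $\int\varphi_j|v|^2\le C\eta\|v\|_{H^1}^2$. Hence multiplication by $1-\zeta\le\sum_j\varphi_j$ has norm at most $C\eta^{1/2}$ from $H^1$ to $L^2$, and at most $1$ on $L^2$. Interpolating and applying the result to $wu$, we get
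\begin{equation}\label{eq:layer}
\|(1-\zeta)u\|_0\le C\eta^{\alpha/4}\|u\|_{\alpha/2}\le C\eta^{\alpha/4}\|f\|_0 .
\end{equation}

Outside the layer we use the equation in the form
\[
\zeta u=\varrho\,(f+Lu),\qquad\varrho:=\frac{\zeta}{\lambda+nV_y}.
\]
On the support of $\zeta$ we have $|h_j-y_j|\ge\eta$ for all $j$, and so $|\nabla V_y|\le C\eta^{-2}V_y$. Moreover, $|\lambda+nV_y|\ge\max\{|\lambda|,nV_y\}$. Thus $|\varrho|+|\nabla\varrho|\le C\eta^{-2}|\lambda|^{-1}$, which bounds multiplication by $\varrho$ on $H^1$ and on $H^{-1}$. Since $L\in\Psi^1$, we have $\|f+Lu\|_{-1}\le C\|f\|_0$. Together with~\eqref{eq:layer}, this gives
\[
\|u\|_{-1}\le C\big(\eta^{\alpha/4}+\eta^{-2}|\lambda|^{-1}\big)\|f\|_0 .
\]
The choice $\eta=(\ve/4)|\lambda|^{-1/3}$ yields $\|u\|_{-1}\le C|\lambda|^{-\alpha/12}\|f\|_0$. Interpolation with $\|u\|_{\alpha/2}\le C\|f\|_0$ completes the proof.
\end{proof}

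\subsection{Part II: from the resolvent to the semigroup}
For $N>|\bj|$, the operator $\D^\bj(R^N)$ is a sum of products of $N$ factors, of which at least $N-|\bj|$ equal $R$. Lemmas~\ref{lem:growth} and~\ref{lem:decay} give
\begin{equation}\label{eq:RN}
\|\D^\bj(R^N)f\|_0\le C|\lambda|^{|\bj|-\kappa(N-|\bj|)}\|f\|_0 .
\end{equation}
Given $k$ and $\bj$, choose $N$ so that this exponent is less than $-k-1$.

We have $(N-1)!\,R^N=\int_0^\infty t^{N-1}e^{-\lambda t}P_t\,dt$. For $f,g\in C_c^\infty$, the pairing $\int g\,(\D^\bj\T)f\,dx$ is a finite sum of $y$-derivatives of pairings $\int\tilde g\,\T\tilde f\,dx$, with $\tilde f,\tilde g\in C_c^\infty$ not depending on $\T$. So the last bound in Lemma~\ref{lem:approx} allows us to apply $\D^\bj$ under the integral, in the weak sense. Laplace inversion then gives, in the same sense,
\[
\D^\bj P_t=\frac{(N-1)!}{2\pi i\,t^{N-1}}\int_{\omega-i\infty}^{\omega+i\infty}e^{\lambda t}\,\D^\bj(R^N)\,d\lambda .
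\]
By~\eqref{eq:RN} we may differentiate $k$ times in $t$. Since $C_c^\infty$ is dense in $H^\infty$, we obtain
\begin{equation}\label{eq:global}
\|\T_{k,\bj}f\|_0\le C\|f\|_0,\qquad f\in H^\infty,\ t\in I .
\end{equation}

It remains to gain regularity inside $G$. Put $u_{k,\bj}=\T_{k,\bj}f$ and apply $\partial_t^k\D^\bj$ to the first equality in~\eqref{eq:Kolm}. By~\eqref{eq:DV}, and because $V_y=0$ on $G$,
\begin{equation}\label{eq:system}
Lu_{k,\bj}=u_{k+1,\bj}-\sum_{|\bj''|<|\bj|}(\D^{\bj'}L)u_{k,\bj''}\qquad\text{on }G,
\end{equation}
where the sum runs over the splittings of $\bj$ with $\bj'$ non-empty. Each $\D^{\bj'}L$ is a fixed element of $\Psi^2$.

We argue by induction on $|\bj|$. By the induction hypothesis, \eqref{eq:global} and the first inequality in Lemma~\ref{lem:calculus}(c), the sum in~\eqref{eq:system} is bounded by $C\|f\|_0$ in $H^s_{\mathrm{loc}}(G)$ for every $s$. (The sum is empty if $|\bj|=0$.) The second inequality in Lemma~\ref{lem:calculus}(c) now gives, for $\chi,\chi'\in C_c^\infty(G)$ as there,
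\[
\|\chi u_{k,\bj}\|_{s+\mu/2}\le C\big(\|\chi u_{k+1,\bj}\|_s+\|\chi'u_{k,\bj}\|_s+\|f\|_0\big).
\]
So the required bound at order $s$, for all $k$ and $\chi$, implies the bound at order $s+\mu/2$. It holds at $s=0$ by~\eqref{eq:global}, and hence for all $s$.

For $w=1$, the bound~\eqref{eq:global} passes to $\T^*_{k,\bj}$ by duality. Apply $\partial_t^k\D^\bj$ to $\partial_tP_t=P_t(L-nV_y)$ and take adjoints. This shows that the functions $\T_{k,\bj}^*f\in H^\infty$ solve~\eqref{eq:system} with $L^*$ and $(\D^{\bj'}L)^*$ in place of $L$ and $\D^{\bj'}L$. The same induction applies. \qed

\section{Proof of Theorem~\ref{thm:bounds}}\label{sec:proof2}

We assume $T_0\ge1$. Times are at most $T_0$, and constants may depend on $T_0$ but not on the level $y$. Let $\A$ be the generator of $Z$ and $a:=\sigma^\alpha$. Then $L=a\A+b\partial$, and $X$ has the jump kernel
\[
J(x,z)=a(x)\nu(z-x)\asymp|x-z|^{-1-\alpha}.
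\]
Put $\beta:=\alpha\rho(y)$ and $\hat\beta:=\alpha-\beta$. Since $Z$ jumps in both directions, these numbers stay in a compact subset of $(0,1)$. They are Lipschitz functions of $y$.

Let $\tau_y:=\inf\{t:X_t\ge y\}$, and let $\tau_U$ be the exit time from an open interval $U$. By Theorem~\ref{thm:smooth}, $\ov X_t$ has no atom above the starting point. So $p_t^y$ is the transition density of $X$ killed at $\tau_y$, and $f_T(x;z,y)=\partial_yp_T^y(x,z)$.

We use two known facts. First, the transition density $p_t$ of $X$ satisfies
\begin{equation}\label{eq:free}
p_t(x,z)\le C\,\ov p_t(x-z),\qquad\ov p_t(u):=t\,(t^{1/\alpha}+|u|)^{-1-\alpha}.
\end{equation}
This is the heat kernel bound for $L$ proved in~\cite[Thms~1.1 and~1.5]{CZ} for $\alpha\ne1$ and in~\cite[Thm~1.1]{XZ} for $\alpha=1$; the martingale problem for $L$ is well posed, so that heat kernel is $p_t$. Second, let $\A'$ generate a strictly stable process with characteristic exponent $k|\xi|^\alpha e^{-i\pi\alpha(\rho-1/2)\operatorname{sgn}\xi}$. Then, for $0<\gamma<\alpha$ and $x<y$,
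\begin{equation}\label{eq:power}
\A'\big[(y-\cdot)_+^\gamma\big](x)=\frac k\pi\,\Gamma(1+\gamma)\Gamma(\alpha-\gamma)\sin\big(\pi(\gamma-\alpha\rho)\big)(y-x)^{\gamma-\alpha}.
\end{equation}
The constant is the Laplace exponent in the Lamperti representation of the killed stable process, see~\cite[Ch.~5]{KP}.

Let $\hat X$ solve~\eqref{eq:SDE} with $(-b,-Z)$ in place of $(b,Z)$, and mark its objects with a hat. It satisfies the same assumptions, with $\beta$ and $\hat\beta$ exchanged. We have $aL^*a^{-1}=\hat L-a(b/a)'$. By It\^o's formula, $aP_t^*a^{-1}$ is therefore the Feynman--Kac semigroup of $\hat X$ with killing rate $nV_y+a(b/a)'$. The second term is bounded, so letting $n\to\infty$ gives
\begin{equation}\label{eq:dual}
p_t^y(x,z)\asymp\hat p_t^y(z,x).
\end{equation}

\subsection{Exit estimates}
Write $r:=t^{1/\alpha}$ and, for $x<y$,
\[
\theta(x):=(y-x)/r,\qquad\phi_t(x):=\min\{1,\theta(x)\}^\beta,\qquad\hat\phi_t(x):=\min\{1,\theta(x)\}^{\hat\beta}.
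\]
Let $U_x:=(y-r,y)$ if $\theta(x)\le1/2$, and $U_x:=(x-r/2,x+r/2)$ otherwise.

\begin{lem}\label{lem:exit}
There are constants $\theta_0\in(0,1/4)$ and $K>0$ for which the following statements hold.
\begin{itemize}
\item[(a)] If $x\in U:=(y-\theta_0r,y)$, then $t^{-1}\E_x[\tau_U]+\p_x(X_{\tau_U}<y)\le C\phi_t(x)$.
\item[(b)] For all $x<y$ we have $\E_x[t\wedge\tau_{U_x}]\ge ct\phi_t(x)$.
\item[(c)] For all $x$ we have $\p_x(\sup_{s\le2t}|X_s-x|<Kr)\ge1/2$.
\item[(d)] For all $x<y$ we have $\p_x(\tau_y<\infty,\ X_{\tau_y-}=y)=0$.
\end{itemize}
\end{lem}

\begin{proof}
Let $\A_y:=\A$ if $\alpha\ne1$, and $\A_y:=\A+(b(y)/\sigma(y))\partial$ if $\alpha=1$. This operator generates a strictly stable process with positivity parameter $\rho(y)$. We have $L=a\A_y+e\,\partial$ with $|e(x)|\le C|y-x|^{1-\alpha+\eta}$, where $\eta=\alpha-1$ if $\alpha>1$ and $\eta=1$ otherwise.

Put $\gamma:=\beta+\frac12\min\{\eta,\hat\beta\}<\alpha$. For $\A_y$, the constant in~\eqref{eq:power} vanishes at the exponent $\beta$. Its value $c_y$ at $\gamma$ is bounded away from $0$ and $\infty$. Take a smooth $\zeta:\R\to[0,1]$ that equals one on $(-\infty,1/2]$ and zero on $[1,\infty)$, and define
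\[
g_-:=\theta_+^\beta-\tfrac12\theta_+^\gamma\zeta(\theta)\ge\tfrac12\theta_+^\beta,\qquad g_+:=(\theta_+^\beta+\theta_+^\gamma)\zeta(\theta).
\]
For $0<\theta\le1/4$, formula~\eqref{eq:power} gives
\[
tLg_-=-\tfrac12ac_y\theta^{\gamma-\alpha}+O(1+\theta^{\beta+\eta-\alpha}),\qquad
tLg_+=ac_y\theta^{\gamma-\alpha}+O(1+\theta^{\beta+\eta-\alpha}).
\]
The two errors come from the cut-off and from $e\,\partial$, respectively. As $\theta\to0$ the first term dominates them. So there is $\theta_0$ such that $Lg_-\le-1/t$ and $Lg_+\ge0$ on $U$. On $\{\theta_0\le\theta<1\}$ we have $|Lg_+|\le C/t$.

We apply Dynkin's formula on compact subintervals and pass to the limit, using quasi-left-continuity and Fatou's lemma for $g_-$, or bounded convergence for $g_+$. For $g_-$ this gives
\[
\E_x[g_-(X_{\tau_U})]+t^{-1}\E_x[\tau_U]\le g_-(x)\le\phi_t(x).
\]
Since $g_-\ge\theta_0^\beta/2$ on $(-\infty,y)\setminus U$, part~(a) follows.

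For (b), let $g=g_+$ if $\theta(x)\le1/2$. Otherwise let $g$ be a bump function of width $r$ with $g(x)=1$. In both cases $0\le g\le2$, $g$ vanishes off $U_x$, $g(x)\ge\phi_t(x)$ and $Lg\ge-C/t$ on $U_x$. Hence
\[
\phi_t(x)\le2\p_x(\tau_{U_x}>t)+Ct^{-1}\E_x[t\wedge\tau_{U_x}]\le(2+C)t^{-1}\E_x[t\wedge\tau_{U_x}].
\]

For (c), a bump function $g$ of width $Kr$ centred at $x$ satisfies $t|Lg|\le C(K^{-\alpha}+K^{-1})$. Dynkin's formula gives the claim for large $K$.

For (d), let $q$ be the supremum over $x<y$ of the probability in question. On that event $X$ visits $[y-1,y)$ before $\tau_y$, so by the strong Markov property we may restrict the supremum to $x\in[y-1,y)$. Choose $t$ so that $r=y-x$. By (b) and the L\'evy system formula, $X$ leaves $U_x=(x-r/2,x+r/2)$ by a jump over $y$ with probability at least $c$. In that case the event does not occur. Thus $q\le(1-c)q$, and $q=0$.
\end{proof}

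\subsection{The killed density}

\begin{lem}\label{lem:killed}
For $x,z<y$ we have $p_t^y(x,z)\asymp\phi_t(x)\hat\phi_t(z)\ov p_t(x-z)$.
\end{lem}

\begin{proof}
By continuity it suffices to prove the bounds for a.e.\ $z$. We first show that
\begin{equation}\label{eq:half}
p_t^y(x,z)\le C\phi_t(x)\ov p_t(x-z).
\end{equation}
By~\eqref{eq:free} we may assume that $x\in U$. Put $v=y-z$. If $v\le4r$, then~\eqref{eq:half} follows from Lemma~\ref{lem:exit}(a), because
\[
p_t^y(x,z)\le Cr^{-1}\p_x(\tau_y>t/2)\le Cr^{-1}\big(\p_x(\tau_U>t/2)+\p_x(X_{\tau_U}<y)\big).
\]
If $v>4r$, we use the identity
\[
p_t^y(x,z)=\E_x\big[p^y_{t-\tau_U}(X_{\tau_U},z);\ \tau_U<t,\ X_{\tau_U}<y\big].
\]
By~\eqref{eq:free}, the event $\{X_{\tau_U}\ge y-v/2\}$ contributes at most $Ctv^{-1-\alpha}\p_x(X_{\tau_U}<y)$. On its complement, $X$ leaves $U$ by a jump of size at least $v/4$. By the L\'evy system formula and $\int p_s(z',z)dz'\le C$, the complement contributes at most $Cv^{-1-\alpha}\E_x[\tau_U]$. Lemma~\ref{lem:exit}(a) again gives~\eqref{eq:half}.

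By~\eqref{eq:dual}, the bound~\eqref{eq:half} also holds with $\hat\phi_t(z)$ in place of $\phi_t(x)$. The upper bound follows from the Chapman--Kolmogorov equation and $\ov p_{t/2}*\ov p_{t/2}\le C\ov p_t$.

For the lower bound, take $K$ valid for both $X$ and $\hat X$. Put $x_0=\min\{x,z\}-(K+2)r$, and let $I'\subset I$ be the open intervals centred at $x_0$ with radii $r$ and $(K+1)r$. The interval $I$ lies to the left of $U_x$ and $U_z$. By Lemma~\ref{lem:exit}(b), the process $\hat X$ started at $z$ leaves $U_z$ before time $t$ by a jump into $I'$ with probability at least $c\hat\phi_t(z)\,r\,\ov p_t(z-x_0)$. By Lemma~\ref{lem:exit}(c), it then stays in $I$ for a time $2t$ with probability at least $1/2$. So~\eqref{eq:dual} gives
\[
\int_Ip_s^y(z',z)dz'\ge c\hat\phi_t(z)\,r\,\ov p_t(z-x_0),\qquad s\in[t,2t].
\]
Now keep only the paths of $X$ that leave $U_x$ before time $t$ by a jump into $I$. This yields
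\begin{align*}
p_{2t}^y(x,z)&\ge\E_x[t\wedge\tau_{U_x}]\;\inf_{U_x\times I}J\;\inf_{s\in[t,2t]}\int_Ip_s^y(z',z)dz'\\
&\ge c\,\phi_t(x)\hat\phi_t(z)\,r\,\ov p_t(x-x_0)\ov p_t(z-x_0).
\end{align*}
One of $x-x_0$ and $z-x_0$ equals $(K+2)r$, and the other exceeds it by $|x-z|$. Hence $r\,\ov p_t(x-x_0)\ov p_t(z-x_0)\ge c\,\ov p_t(x-z)$, which completes the proof.
\end{proof}

\subsection{Differentiation in the level}
Fix $u=y-x>0$ and $v=y-z>0$, and write $\rho=\rho(y)$. By Lemma~\ref{lem:exit}(d), the level $y$ is passed by a jump. The strong Markov property at $\tau_y$ and the L\'evy system formula give, for $\epsilon>0$ and a.e.\ $z$,
\begin{equation}\label{eq:IW}
p_T^{y+\epsilon}(x,z)-p_T^y(x,z)=\int_0^T\!\!\int_{-\infty}^y\!\int_y^{y+\epsilon}p_s^y(x,x')J(x',z')p_{T-s}^{y+\epsilon}(z',z)\,dz'dx'ds .
\end{equation}
We will let $\epsilon\to0$ along a sequence. Since $f_T$ is continuous, the exceptional null set of $z$ does not matter. Define
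\[
N_s(u):=s^{-\hat\beta/\alpha}\phi_s(x)\ov p_s(u)\asymp\min\big\{s^\rho u^{-1-\alpha},\ u^\beta s^{-1-1/\alpha}\big\}.
\]
Define $\hat N_s$ in the same way with $\rho$ replaced by $1-\rho$. Let $\beta_\epsilon$ and $\hat N^\epsilon_s$ be the corresponding objects for $\rho(y+\epsilon)$. As $\epsilon\to0$, we have $\epsilon^{\beta_\epsilon-\beta}\to1$, and $\hat N_s^\epsilon(v)\to\hat N_s(v)$ boundedly in $s\in(0,T]$.

For $0<y-x'\le u/2$, $z'\in(y,y+\epsilon)$ and $\epsilon\le v$, Lemma~\ref{lem:killed} gives
\begin{equation}\label{eq:near}
p_s^y(x,x')\le C(y-x')^{\hat\beta}N_s(u),\qquad p_s^{y+\epsilon}(z',z)\le C(y+\epsilon-z')^{\beta_\epsilon}\hat N_s^\epsilon(v).
\end{equation}
The reverse inequalities hold if, in addition, $y-x'\le\epsilon\le s^{1/\alpha}$. With $\delta=y-x'$, we also have
\[
\int_y^{y+\epsilon}J(x',z')dz'\le C\min\{\delta^{-\alpha},\epsilon\delta^{-1-\alpha}\},\qquad
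\int_0^\infty\delta^{\hat\beta}\min\{\delta^{-\alpha},\epsilon\delta^{-1-\alpha}\}d\delta\le C\epsilon^{1-\beta}.
\]
Splitting the integral at $\delta=u/2$, we see that~\eqref{eq:IW} is at most
\[
C\epsilon^{\beta_\epsilon}\int_0^T\big(\epsilon^{1-\beta}N_s(u)+\epsilon u^{-1-\alpha}\big)\hat N_{T-s}^\epsilon(v)\,ds .
\]
For a lower bound, restrict the integral to $\delta\in(\epsilon/2,\epsilon)$, $z'\in(y,y+\epsilon/2)$ and $s\in(\epsilon^\alpha,T-\epsilon^\alpha)$. For small $\epsilon$, the reverse of~\eqref{eq:near} shows that~\eqref{eq:IW} is at least
\[
c\,\epsilon^{1+\beta_\epsilon-\beta}\int_{\epsilon^\alpha}^{T-\epsilon^\alpha}N_s(u)\hat N_{T-s}^\epsilon(v)\,ds .
\]
Dividing by $\epsilon$ and letting $\epsilon\to0$, we obtain
\[
f_T(x;z,y)\asymp\int_0^TN_s(u)\hat N_{T-s}(v)\,ds\asymp\hat N_T(v)\int_0^{T/2}N_s(u)\,ds+N_T(u)\int_0^{T/2}\hat N_s(v)\,ds .
\]
Considering the cases $u^\alpha\le T$ and $u^\alpha>T$ separately gives
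\[
\int_0^{T/2}N_s(u)\,ds\asymp T^\rho H_{T,\rho}(u),\qquad N_T(u)\asymp T^{\rho-1}H_{T,\rho}(u)\min\{1,uT^{-1/\alpha}\}.
\]
The same estimates hold for $\hat N$ with $1-\rho$ in place of $\rho$. This proves~\eqref{eq:two-sided}.

It remains to show that the boundary of the support has no mass. Let $\beta_0>0$ be a lower bound for $\beta$ and $\hat\beta$ over all levels. For fixed $T$ and small $\epsilon$, Lemma~\ref{lem:killed} gives $\p_x(\ov X_T=x)\le\p_x(\tau_{x+\epsilon}>T)\le C_T\epsilon^{\beta_0}$ and
\[
\p_x(\ov X_T=X_T)\le\sum_{k\in\mathbb Z}\p_x\big((k-1)\epsilon\le X_T<k\epsilon,\ \tau_{k\epsilon}>T\big)\le C_T\epsilon^{\beta_0}\int_\R\ov p_T(u)\,du .
\]
Both probabilities are therefore zero. \qed

\section{Final remarks}\label{sec:final}

(i) If $\{h\le y\}$ is bounded for $y$ near the level of interest, Theorem~\ref{thm:smooth} needs no growth conditions: it is enough that the coefficients be smooth and pointwise non-degenerate. Indeed, composing them with a $C_b^\infty$ map that is the identity on a large ball does not change the process before it exits $\{h\le y\}$. This applies to $(X_T,\underline X_T,\ov X_T)$ and to $\sup_{t\le T}|X_t|$.

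(ii) Theorem~\ref{thm:smooth} concerns the interior of the range. Absence of mass on the boundary is proved here only in the setting of Theorem~\ref{thm:bounds}. We also do not extend to SDEs the global bounds on the derivatives of the density obtained in~\cite{GKM}.

(iii) Smoothness of $\nu$ is what makes repeated commutators with $L$ keep the order of $L$. Cylindrical stable noise is therefore not covered, and neither are equations with degenerate noise. We expect the singularity in Proposition~\ref{prop:counter} to occur at simple zeros of the drift for two-sided noise as well, but we have not proved this.

\appendix

\section{Estimates for the generator}\label{app:gen}

We use the standard calculus of the classes $S^k$, see~\cite{Kum}: Sobolev continuity, the formulas for adjoints, products and amplitudes, and the rapid decay of the kernel and its derivatives off the diagonal. We also use G\aa rding's inequality: if $q\in S^\mu$ and $\Re q\ge c|\xi|^\mu-C$, then $\Re(q(x,D)u,u)_{L^2}\ge c'\|u\|^2_{H^{\mu/2}}-C'\|u\|_{L^2}^2$.

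\begin{proof}[Proof of Lemma~\ref{lem:calculus}]
(a) The algebraic statements follow from the calculus for $q(x,D)$ and are immediate for $S$. Let $\varphi:\R^d\to[0,1]$ be smooth, radial, equal to one on $\{|z|\le1\}$ and supported in $\{|z|\le2\}$. After modifying $S$, we may multiply the kernel of $q(x,D)$ by $\varphi(x-z)$. Its conjugate by $w$ then has the amplitude $q(x,\xi)\varphi(x-z)w(x)/w(z)$, so it differs from $q(x,D)$ by an operator with symbol in $S^{k-1}$.

The kernel of $wSw^{-1}$ and its derivatives are bounded by multiples of $w(x)\langle x-z\rangle^{-d-\alpha}/w(z)$. The latter kernel is bounded on $L^2$ by Schur's test, with test function $1$ for the first weight and $\langle x\rangle^{-d/2}$ for the second. Hence $wSw^{-1}$ is bounded from $H^{-s}$ to $H^s$ for every $s\ge0$.

(b) Put $\psi(\xi):=\int(1-e^{i\xi\cdot z}+i\xi\cdot z\1_{\{\alpha\ge1\}})\varphi(z)\nu(z)dz$. Then
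\[
L=-\psi(\sigma(x)^\top D)+\tfrac12\operatorname{tr}(\sigma_0\sigma_0^\top\nabla^2)+\tilde b\cdot\nabla-\int(1-\varphi)\nu+S .
\]
Here $\tilde b\in C_b^\infty$, with $\tilde b=b$ if $\alpha<1$. The operator $S$ has the kernel $((1-\varphi)\nu)(\sigma(x)^{-1}(z-x))/|\det\sigma(x)|$, which satisfies the required bounds by Assumption~(A).

To see that $\psi\in S^\alpha$, write $(\varphi(2^jz)-\varphi(2^{j+1}z))\nu(z)=2^{j(d+\alpha)}m_j(2^jz)$. The functions $m_j$ have a common compact support and uniformly bounded derivatives. So their Fourier transforms $\hat m_j(\eta)=\int e^{i\eta\cdot z}m_j(z)dz$ are bounded in the Schwartz space, and
\[
\psi(\xi)=\sum_{j\ge0}2^{j\alpha}\psi_j(2^{-j}\xi),\qquad\psi_j(\eta)=\hat m_j(0)-\hat m_j(\eta)+\1_{\{\alpha\ge1\}}\eta\cdot\nabla\hat m_j(0).
\]
Fix $|\xi|\ge1$ and a multi-index $\gamma$. The function $\psi_j$ vanishes at $0$ to order $1+\1_{\{\alpha\ge1\}}>\alpha$. Hence the terms with $2^j>|\xi|$ contribute $O(|\xi|^{\alpha-|\gamma|})$ to $\partial^\gamma\psi(\xi)$. For $2^j\le|\xi|$, the terms $\hat m_j(2^{-j}\xi)$ contribute the same order, by rapid decay. What remains is an affine function with constant term $O(|\xi|^\alpha)$ and gradient $O(|\xi|^{\alpha-1})$. For $\alpha=1$, the last bound uses the cancellation condition in Assumption~(A).

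Since $\sigma$ and $\sigma^{-1}$ are in $C_b^\infty$, also $\psi(\sigma(x)^\top\xi)\in S^\alpha$. Thus $Q\in\Psi^\mu$. Under~(J) we have, for $|\xi|\ge1$,
\[
\Re\psi(\xi)\ge c\int_{|z|\le1/|\xi|}(\xi\cdot z)^2\nu(z)dz\ge c|\xi|^\alpha .
\]
So, under either (D) or (J), the symbol of $Q$ has real part at least $c|\xi|^\mu-C$. Moreover, $L_1+L_1^*$ is a bounded multiplication operator. G\aa rding's inequality now gives~\eqref{eq:Garding} for $s=0$ and $w=1$. In general, $\langle D\rangle^sw\cL w^{-1}\langle D\rangle^{-s}$ differs from $\cL$ by an operator of order $\max\{\mu,1\}-1<\mu$, whose contribution is absorbed by interpolation.

(c) The operator $\chi\T(1-\chi')$ has a smooth kernel, compactly supported in $x$, whose derivatives are $O(\langle z\rangle^{-d-\alpha})$. Since $\int\langle z\rangle^{-d-\alpha}|u(z)|dz\le C\|u\|_0$, the first inequality follows from~(a).

Next, $[\cL,\chi]\in\Psi^{\mu/2}$, because $\max\{\mu,1\}-1\le\mu/2$. Also, $[\cL,\chi](1-\chi')=-\chi\cL(1-\chi')$. Hence
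\[
\|[\cL,\chi]u\|_{s-\mu/2}\le C(\|\chi'u\|_s+\|u\|_0).
\]
Apply~\eqref{eq:Garding} to $\chi u$ and write $\cL(\chi u)=\chi\cL u+[\cL,\chi]u$. This gives
\[
c\|\chi u\|_{s+\mu/2}^2\le C\big(\|\chi\cL u\|_s+\|\chi'u\|_s+\|u\|_0\big)\|\chi u\|_{s+\mu/2},
\]
which is the second inequality.
\end{proof}

\section{The approximating semigroup}\label{app:approx}

\begin{proof}[Proof of Lemma~\ref{lem:approx}]
Here $w=1$, and constants may depend on $n$. Let $f\in H^\infty$ and $\epsilon>0$. By~\eqref{eq:energy} and the Lax--Milgram theorem, the equation $(A-\epsilon\Delta)u_\epsilon=f$ has a solution in $H^1$. The operator $A-\epsilon\Delta$ is elliptic of order two, so $u_\epsilon\in H^\infty$. Since $V_y$ is a bounded multiplier on each $H^s$, the estimates~\eqref{eq:energy} and~\eqref{eq:Garding} give
\[
\|u_\epsilon\|_0\le C\|f\|_0,\qquad\|u_\epsilon\|_{s+\mu/2}\le C(\|f\|_s+\|u_\epsilon\|_s),\quad s\ge0,
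\]
uniformly in $\epsilon$. By induction on $s$, a weak limit of $u_\epsilon$ as $\epsilon\to0$ lies in $H^\infty$ and solves $Au=f$. The solution is unique by~\eqref{eq:energy}. Thus $R$ is continuous on $H^\infty$. It is smooth in $y$ by the resolvent identity.

By~\eqref{eq:Garding}, for each $s\ge0$ a shift of $L-nV_y$, with domain $H^\infty$, is dissipative on $H^s$. We have just shown the required range condition. By the Lumer--Phillips theorem, the closure of $L-nV_y$ generates a strongly continuous semigroup on $H^s$. For $s=0$ its norm is at most $e^{(\omega-1)t}$. These semigroups are consistent, because their resolvents are. They therefore define a semigroup on $H^\infty$ that is smooth in $t$ and satisfies~\eqref{eq:Kolm}. It\^o's formula identifies it with $P_t$.

The same argument applies to $L^*-nV_y$ and produces $P_t^*$. Finally, Duhamel's formula gives smoothness in $y$ and
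\[
\partial_{y_j}P_t=-n\int_0^tP_{t-s}(\partial_{y_j}V_y)P_s\,ds .
\]
Iterating this identity yields the stated bounds on $\partial_y^\gamma P_t$.
\end{proof}

\end{document}
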